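\documentclass[12pt,aps,prb,preprint]{revtex4}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{Theorem}{THEOREM}
\newtheorem{Lemma}{Lemma}
\newtheorem{Definition}{Definition}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Proof}{\noindent\emph{Proof.} }
\newcommand{\EndProof}{\hfill$\square$\medskip}

\begin{document}

\title{From the multivalued classical action to the random classical limit of the de Broglie-Bohm trajectories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the limit $\hbar\to0$ of the quantum action and of the de Broglie-Bohm trajectories after the classical rays have crossed. The trajectories were known to become classical before the first caustic and not afterwards, but their limit was not identified. We identify it in regions reached by two rays, or by three rays with non-collinear momenta. First, when one ray dominates, the quantum action converges to the action of that ray, which need not be the least action. Otherwise, for three rays, its gradient converges weakly to an explicit average. Second, three rays create vortices, which carry a positive fraction of the particles at a velocity equal to the circumcenter of the three classical velocities. The other particles move at a second velocity, which we compute. Under a non-resonance condition, the trajectories converge in law, locally in space and time, to a Markov process that jumps from one velocity to the other at an explicit rate. For analytic data, our hypotheses hold near almost every point inside a generic cusp caustic. Finally, we give a smooth initial state for which the limiting trajectory is random even when the initial position is known. For this state no subsequence of the de Broglie-Bohm flow converges in measure.
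\end{abstract}

\maketitle

\section{Introduction}

This paper determines what the quantum action and the pilot-wave trajectories become, as $\hbar\to0$, once the classical rays have begun to cross. Gondran and Gondran~\cite{Gondran} consider an initial density $\rho_0$ and an initial action $S_0$ that do not depend on $\hbar$, which they call the statistical semi-classical case. They state that the solution of the Madelung equations converges to a classical density and to the Minplus action
\begin{equation}\label{minplus}
S(t,x)=\min_{y}\,\bigl(S_0(y)+S_{cl}(x,t;y)\bigr),
\end{equation}
and they conclude that the quantum particles become classical. Their stationary phase argument needs a single stationary point, that is, a single ray through $(t,x)$.

The closest rigorous work is that of Markowich, Paul and Sparber~\cite{MPS1} and of Figalli, Klein, Markowich and Sparber~\cite{FKMS}. The second paper proves that the trajectories converge to the classical ones before the first caustic, and that this generally fails afterwards. It also computes the limiting distribution of the instantaneous velocity for several rays. That velocity oscillates on the scale $\hbar$, so its distribution does not tell where the particle goes. To our knowledge the limiting motion has not been found, and a recent discussion~\cite{Ozorio} stresses how singular this limit is. The other case of Ref.~\onlinecite{Gondran}, that of concentrated wave packets, is treated in Refs.~\onlinecite{DR,MPS2}, and we do not return to it.

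First, in section II, we describe the regions reached by several rays. Second, in section III, we give the limit of the quantum action that replaces (\ref{minplus}). Third, in section IV, we introduce three velocities attached to a three-ray region. Fourth, in section V, we prove our main result, the convergence of the trajectories to an explicit random process. Finally, in section VI, we apply it to the cusp caustic and to three crossing beams.

\section{The multivalued classical action}

We take unit mass and write $z=(t,x)\in\R\times\R^d$. The potential $V(x)$ is smooth and bounded below, with bounded derivatives of order at least two. The wave function solves
\begin{equation}\label{schro}
i\hbar\,\partial_t\Psi^\hbar=-\frac{\hbar^2}{2}\Delta\Psi^\hbar+V\Psi^\hbar,
\qquad \Psi^\hbar(0,x)=a_0(x)e^{iS_0(x)/\hbar},
\end{equation}
where $S_0$ is smooth, $a_0\ge0$ is smooth with compact support, and $\rho_0=a_0^2$ has integral one. We put $\Psi^\hbar=\sqrt{\rho^\hbar}e^{iS^\hbar/\hbar}$ and $J^\hbar=\hbar\,\mathrm{Im}(\overline{\Psi^\hbar}\nabla\Psi^\hbar)$. The de Broglie-Bohm trajectory solves
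\[
\dot X^\hbar=(J^\hbar/\rho^\hbar)(t,X^\hbar),\qquad X^\hbar(0)=y .
\]
Probabilities and expectations refer to the law $\rho_0(y)dy$. For almost every $y$ the trajectory exists for all times and avoids the zeros of $\Psi^\hbar$, and $X^\hbar(t)$ has the density $\rho^\hbar(t,\cdot)$~\cite{BDGPZ,TT}. This last property is called equivariance.

\begin{Definition}
- An \textbf{$N$-ray region}, for $N\le3$, is an open set $\Omega$ of space-time on which
\begin{equation}\label{wkb}
\Psi^\hbar=\sum_{j=1}^N A_j^\hbar e^{i\theta_j},\qquad
\theta_j=\frac{S_j}{\hbar}+\nu_j,\qquad
A_j^\hbar=a_j+\hbar a_j'+O(\hbar^2),
\end{equation}
locally uniformly with all derivatives of $A_j^\hbar$. The $\nu_j$ are constants, the coefficients are smooth, and

- each $S_j$ solves $\partial_tS_j+\frac12|p_j|^2+V=0$, where $p_j=\nabla S_j$;

- $a_j\ge0$, $\partial_ta_j^2+\dv(a_j^2p_j)=0$, and $\rho=\sum_j a_j^2>0$;

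- the $p_j$ are distinct and, if $N=3$, not collinear.
\end{Definition}

By Maslov's theorem~\cite{MF} (see also Ref.~\onlinecite{BGMP}), an expansion (\ref{wkb}) holds near every point off the caustic. The sum runs over the classical rays that reach $z$ from points $y_j$ of the support of $a_0$, with initial momentum $\nabla S_0(y_j)$. The function $S_j$ is $S_0(y_j)$ plus the action of the ray, and $a_j=a_0(y_j)|\det\partial x/\partial y|^{-1/2}$. The first caustic of a generic family of rays is a cusp, inside which $N=3$.

We treat the phase differences $\phi^\hbar(z)=(\theta_i-\theta_N)_{i<N}$ as a variable $\phi$ on the torus $\T^{N-1}$, with normalized measure $d\phi$ and with $\phi_N=0$. As in Ref.~\onlinecite{FKMS}, we set
\[
W=\sum_j a_je^{i\phi_j},\quad R_j=\mathrm{Re}(a_je^{i\phi_j}\overline W),\quad
R=\sum_jR_j=|W|^2,\quad J=\sum_jR_jp_j .
\]
Then $\int R\,d\phi=\rho$ and $\int J\,d\phi=\rho\bar v$, where
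\[
\bar v=\rho^{-1}\sum_ja_j^2p_j
\]
is the \emph{mean velocity}. It satisfies $\partial_t\rho+\dv(\rho\bar v)=0$.

\begin{Lemma}\label{equi}
Let $G(z,\phi)$ be bounded, compactly supported and continuous almost everywhere. Then $\int G(z,\phi^\hbar(z))\,dz\to\iint G\,d\phi\,dz$. The same holds for functions of $(x,\phi)$ at a fixed time.
\end{Lemma}
\Proof For $G=g(z)e^{ik\cdot\phi}$ with $g$ smooth and $k\ne0$, the phase has no stationary point in $x$, because $\sum_i k_i(p_i-p_N)\neq0$. The integral therefore tends to zero. Continuous functions follow by uniform approximation, and the general case by bounding $G$ between continuous functions. \EndProof

Let $\mathcal J=(R,J)$. By (\ref{wkb}), the exact space-time current $(\rho^\hbar,J^\hbar)$ is the value at $\phi=\phi^\hbar(z)$ of a smooth function $\mathcal J+\hbar\mathcal J'+O(\hbar^2)$. We define
\[
b_i=\mathcal J\cdot\nabla_z(S_i-S_N),\qquad
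b_i'=\mathcal J'\cdot\nabla_z(S_i-S_N),\qquad L=b\cdot\nabla_\phi .
\]
Expand the exact continuity equation in powers of $\hbar$. Lemma \ref{equi}, applied to the absolute value of each coefficient in turn, shows that
\begin{equation}\label{cont}
\dv_\phi b=0,\qquad \dv_z\mathcal J+\dv_\phi b'=0 .
\end{equation}
We call the flow $\Phi_r$ of $b$, at fixed $z$, the \emph{fast flow}. It preserves $d\phi$. For a smooth function $G(z,\phi)$, evaluated along a trajectory, the chain rule gives
\begin{equation}\label{chain}
\rho^\hbar\,\frac{dG}{dt}=\frac1\hbar LG+\mathcal J\cdot\nabla_zG+b'\cdot\nabla_\phi G+O(\hbar).
\end{equation}

\section{The limit of the quantum action}

For $N=3$ we put
\[
\beta=a_1+a_2+a_3-2\max_ja_j .
\]
Thus $\beta>0$ exactly when the amplitudes are the sides of a non-degenerate triangle. In that case the equation $W=0$ has two solutions $\pm\phi^*(z)$ on $\T^2$. They are simple zeros of opposite degrees, and we call them the \emph{vortices}.

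\begin{Theorem}\label{action}
In an $N$-ray region, $\rho^\hbar\to\rho$ and $J^\hbar\to\rho\bar v$ weakly. Moreover:

(i) Where $a_k>\sum_{j\ne k}a_j$, a continuous determination of $S^\hbar$ equals $S_k+O(\hbar)$, locally uniformly.

(ii) Where $N=3$ and $\beta>0$, let $\alpha_j$ be the angle of the triangle opposite to the side $a_j$. Then, weakly in $L^p_{loc}$ for $1\le p<2$,
\[
\nabla_zS^\hbar\rightharpoonup\sum_{j=1}^3\frac{\alpha_j}{\pi}\,\nabla_zS_j .
\]
\end{Theorem}
\Proof The first assertion is well known~\cite{SMM} and follows from Lemma \ref{equi}. In case (i), $e^{-i\theta_k}\Psi^\hbar$ has a positive real part for small $\hbar$, so its argument is bounded.

In case (ii) we have
\[
\nabla_zS^\hbar=\sum_j\mathrm{Re}\bigl(a_je^{i\theta_j}/\Psi^\hbar\bigr)\nabla_zS_j+O(\hbar/|\Psi^\hbar|).
\]
By the implicit function theorem, $\sum_j A_j^\hbar e^{i\phi_j}$ has two zeros, which are $C^1$-close to $\pm\phi^*(z)$. Its modulus is at least a constant times the distance to these zeros. Take $S_1-S_3$ and $S_2-S_3$ as two of the local coordinates. We then see that $\{|\Psi^\hbar|<\epsilon\}$ has local measure $O(\epsilon^2)$, uniformly in $\hbar$. Hence $1/\Psi^\hbar$ is bounded in $L^p_{loc}$ for $p<2$.

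We may therefore cut off the set $|W|<\epsilon$, apply Lemma \ref{equi} and let $\epsilon\to0$. The coefficient of $\nabla_zS_1$ in the limit is $\int\mathrm{Re}(a_1e^{i\phi_1}/W)\,d\phi$. The mean over $\phi_1$ is a winding number, equal to $1$ if $|a_2e^{i\phi_2}+a_3|<a_1$ and to $0$ if the inequality is reversed. The first case is $|\phi_2-\pi|<\alpha_1$, which has measure $\alpha_1/\pi$. The other coefficients follow by symmetry. \EndProof

The two averages used here are those of Lagrange and Bohl in the problem of mean motion~\cite{Bohl,Weyl}. It was already known that (\ref{minplus}) does not describe the wave after a caustic~\cite{SMM,FKMS}. Theorem \ref{action} shows that the limit is selected by the amplitudes, which do not appear in (\ref{minplus}).

\section{The three velocities of the three-ray case}

In this section $N=3$. The first velocity is $\bar v$.

\begin{Definition}
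- The \textbf{vortex velocity} $c(z)$ is the center of the circle through $p_1$, $p_2$, $p_3$.
\end{Definition}

Put $q_j=p_j-c$. The three lengths $|q_j|$ are equal, so the Hamilton-Jacobi equations give
\[
(\partial_t+c\cdot\nabla)(S_i-S_3)=\tfrac12(|q_3|^2-|q_i|^2)=0 .
\]
The interference pattern thus travels at the velocity $c$. We have
\[
J=Rc+K,\qquad K=\sum_jR_jq_j,\qquad b_i=K\cdot(p_i-p_3).
\]

Let $\Pi$ be the plane spanned by the $q_j$. We identify $\T^2$ with a quotient of $\Pi$ by $\phi_i=(p_i-p_3)\cdot\eta$, $\eta\in\Pi$. The fast flow becomes $d\eta/dr=K$, with
\[
K=\mathrm{Im}(\overline F\,\nabla F),\qquad F(\eta)=\sum_ja_je^{iq_j\cdot\eta},\qquad R=|F|^2 .
\]
The field $K$ is even, periodic and divergence free. Hence $K=\nabla^\perp H$, where $H$ is the sum of a linear and a periodic function. The mean of $K$ is $\overline K=\rho(\bar v-c)$. We call $z$ \emph{non-resonant} if the two numbers
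\begin{equation}\label{omega}
\omega_i=\overline K\cdot(p_i-p_3)=\frac12\sum_ja_j^2\bigl(|p_j-p_3|^2-|p_j-p_i|^2\bigr),\qquad i=1,2,
\end{equation}
are rationally independent.

The vortex lattice of three plane waves is familiar in optics~\cite{MD}, and trajectories near moving zeros have been studied at fixed $\hbar$~\cite{WP,Berry}. Here we need the whole phase portrait. By a closed orbit we mean an orbit that is closed in the plane $\Pi$.

\begin{Lemma}\label{traps}
If $\beta\le0$, there is no closed orbit. If $\beta>0$, the vortices and the closed orbits fill two disjoint open discs $D_+$ and $D_-=-D_+$ of $\T^2$. Each disc consists of one vortex and of nested closed orbits around it.
\end{Lemma}
\Proof Since $K=R\,\nabla\arg F$, the argument of $F$ increases strictly along a closed orbit. So $F$ has a nonzero winding number on it. If $\beta\le0$ and $a_k$ is the largest amplitude, then $Fe^{-iq_k\cdot\eta}$ stays in a closed half-plane, and this is impossible.

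Let $\beta>0$. The lattice translates of a closed orbit are disjoint closed orbits. They bound discs of equal area, which cannot be nested. Hence such a disc embeds in $\T^2$ and contains at most one vortex of each degree. Since the winding number is nonzero, it contains exactly one vortex.

At a simple zero of $F=f+ig$, the field $K=f\nabla g-g\nabla f$ has a non-degenerate center, of index $1$. Near any other zero of $K$, the function $\arg F$ is analytic and not constant, and it solves $\dv(R\nabla\arg F)=0$. Its first non-constant Taylor term is then a harmonic polynomial of some degree $n\ge2$. The zero is therefore isolated and has index $1-n<0$.

The total index inside a closed orbit is $1$, so the vortex is the only zero of $K$ there. The interior is thus filled with nested closed orbits. The symmetry $D_-=-D_+$ holds because $K$ is even. \EndProof

We call $D_\pm$ the \emph{traps}, and we take them empty if $\beta\le0$.

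\begin{Definition}
- The \textbf{trapped density} $\mu$, the \textbf{free velocity} $u$ and the \textbf{exchange term} $\kappa$ are
\begin{equation}\label{defs}
\mu=\int_{D_+\cup D_-}R\,d\phi,\qquad
u=\frac{\rho\bar v-\mu c}{\rho-\mu},\qquad
\kappa=\partial_t\mu+\dv(\mu c).
\end{equation}
\end{Definition}
These are computed from the classical quantities $a_j$ and $p_j$ alone.

The integral of $K$ over a disc bounded by a closed orbit vanishes, because $H$ is constant on the boundary. On the \emph{free set} $\mathcal F=\T^2\setminus(D_+\cup D_-)$ we therefore have $\int_{\mathcal F}K\,d\phi=\overline K$. In particular $\mu<\rho$ when $\overline K\neq0$, and
\begin{equation}\label{freemean}
\int_{\mathcal F}(J-Ru)\,d\phi=0 .
\end{equation}

Arnold~\cite{Arnold} showed that a generic flow of this type splits into traps and one ergodic component. We give a direct proof of ergodicity, which needs no assumption on the saddles.

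\begin{Lemma}\label{ergodic}
If $z$ is non-resonant, the fast flow is ergodic on $\mathcal F$.
\end{Lemma}
\Proof Let $E\subset\mathcal F$ be invariant. Then $1_EK$ is divergence free, so it is orthogonal to the gradient of the periodic part of $H$. Since $K\cdot\nabla H=0$, its mean is orthogonal to the gradient of the linear part. Hence $\int_EK\,d\phi=\alpha\overline K$ for some real $\alpha$.

The field $(1_E-\alpha)K$ is bounded and divergence free, with mean zero. It is therefore $\nabla^\perp G$ for a Lipschitz function $G$ on the torus. As $K\cdot\nabla G=0$ and $G$ is continuous, $G$ is constant on every orbit.

By non-resonance, $H$ changes under every nonzero lattice translation. So no orbit of $\mathcal F$ is periodic on the torus, apart from the rest points. By Sard's theorem, almost every point of $\mathcal F$ lies on a regular level of $H$. Its orbit cannot converge to a zero of $K$, so it has infinite length.

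By the coarea formula, the values $s$ for which $\{G=s\}$ has infinite length form a null set, and $\nabla G=0$ almost everywhere on the preimage of that set. Hence $1_E=\alpha$ almost everywhere on $\mathcal F$. \EndProof

Let $\mathcal T=\{(z,\phi):\phi\in D_+(z)\cup D_-(z)\}$. This set is open, since closed orbits persist when $z$ varies. We call a point \emph{regular} if it has a neighborhood on which $\mu$ is $C^1$, $\mu<\rho$, and the boundary of $\mathcal T$ meets each torus $\{z\}\times\T^2$ in a null set. Points with $\beta<0$ are clearly regular.

\begin{Lemma}\label{regular}
(i) Consider the open set where $\beta>0$, $\overline K\ne0$, and the four vectors $a_1q_1\pm a_2q_2\pm a_3q_3$ are nonzero. Regular points are dense in this set. If the $a_j$ and $S_j$ are analytic, almost every point of it is regular and has a neighborhood on which $\mu$ is analytic.

(ii) Suppose that $a_3=a_1+a_2$ and $a_1a_2>0$ at $z_0$. Suppose also that the vector $\gamma=a_3q_3-a_1q_1-a_2q_2$ is not an eigenvector of the quadratic form
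\[
Q(\eta)=\tfrac12\bigl[a_1(q_1\cdot\eta)^2+a_2(q_2\cdot\eta)^2-a_3(q_3\cdot\eta)^2\bigr]
\]
on $\Pi$. Then $z_0$ is regular. If $(\partial_t+c\cdot\nabla)\beta>0$ at $z_0$, then $\kappa>0$ at the nearby points where $\beta>0$, and $\kappa=0$ at the other nearby points.
\end{Lemma}
\Proof We begin with a stability property. Let $H_\lambda$ be a smooth family of functions on the plane. Let $D(\lambda)$ be the union of a non-degenerate center and of the closed orbits that enclose this critical point and no other. Assume that $D=D(\lambda_0)$ is bounded.

The boundary $\partial D$ is connected and lies in a level set. It contains a critical point, since otherwise it would be one more closed orbit. Assume that the critical points on $\partial D$ are non-degenerate saddles, and that their critical values keep a common value $h(\lambda)$ near $\lambda_0$.

Apply the Morse lemma with parameters near the saddles, and the implicit function theorem along the rest of $\partial D$. We obtain diffeomorphisms $\Theta_\lambda$, smooth in $\lambda$, that carry $\partial D$ into $\{H_\lambda=h(\lambda)\}$ and saddles to saddles. The domain $\Theta_\lambda(D)$ contains no critical point except the center, so it is filled with closed orbits. Any larger closed orbit would enclose a saddle. Thus $D(\lambda)=\Theta_\lambda(D)$.

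The boundary of $D(\lambda)$ is therefore a finite union of smoothly varying arcs, and integrals of smooth functions over $D(\lambda)$ are smooth in $\lambda$. For an analytic family the arcs vary analytically, and so do the integrals of analytic functions, by Green's formula.

In both applications below, $D$ is bounded for the following reason. Every orbit of $D$ crosses a fixed segment joining the center to another critical point, so $H$ is bounded on $D$. Every point of $D$ is joined to the center by a gradient line inside $D$, along which $\int|\nabla H|\,dl$ is therefore bounded. Finally, $|\nabla H|$ is bounded below outside small, uniformly separated discs around the critical points.

(i) On the torus, the zeros of $K$ other than the vortices have total index $-2$. A degenerate one has index at most $-2$. It would be the only one, hence fixed by $\phi\mapsto-\phi$. But at the four fixed points $K=W\sum_j\pm a_jq_j\neq0$. So all these zeros are non-degenerate saddles.

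The saddles in $\Pi$ have countably many critical values $h_i(z)$, which are locally smooth in $z$. The stability property applies at each point that lies on the boundary of none of the sets $\{h_i=h_j\}$. Such points are dense by Baire's theorem, and they have full measure in the analytic case.

(ii) Write $a_3=a_1+a_2-\epsilon^2$, and treat $a_1$, $a_2$, the $q_j$ and $\epsilon$ as parameters. Move the origin of $\Pi$ to $\phi=(\pi,\pi)$. Up to a constant phase,
\[
F(\epsilon\eta)=\epsilon^2f_\epsilon(\eta)+i\epsilon g_\epsilon(\eta),\qquad
K(\epsilon\eta)=\epsilon^2(f_\epsilon\nabla g_\epsilon-g_\epsilon\nabla f_\epsilon).
\]
The real functions $f_\epsilon$, $g_\epsilon$ are smooth up to $\epsilon=0$, with $f_0=Q-1$ and $g_0=\gamma\cdot\eta$. We have $\gamma\ne0$ because the $p_j$ are not collinear.

The form $Q$ has trace zero. It is positive on the line $\gamma^\perp$, by strict convexity of the square. Take the second axis along $\gamma$. After a dilation, $Q=\eta_1^2-\eta_2^2+2k\eta_1\eta_2$, and $k\neq0$ by hypothesis. The field $f_0\nabla g_0-g_0\nabla f_0$ is then a multiple of $\nabla^\perp H_0$, where
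\[
H_0=\tfrac13\eta_1^3+\eta_1\eta_2^2+\tfrac23k\eta_2^3-\eta_1 .
\]
This function satisfies $|\nabla H_0|\ge|\eta|^2-1$. It has two non-degenerate centers $(\pm1,0)$ and two non-degenerate saddles $\pm(k,-1)/\sqrt{1+k^2}$. The saddle values $\mp2k/(3\sqrt{1+k^2})$ are distinct, so $\partial D$ contains only one saddle.

The stability property thus applies at $\epsilon=0$. Since $R(\epsilon\eta)=\epsilon^2(g_\epsilon^2+\epsilon^2f_\epsilon^2)$ and $\epsilon^2=\beta$, we get
\[
\mu=\beta^2m(z,\sqrt\beta)\qquad\text{for }\beta\ge0,
\]
with $m$ smooth and positive. The traps shrink to a point as $\beta\to0$, and $\mu=0$ for $\beta\le0$. Hence $z_0$ is regular. For $\beta>0$ we have $\kappa=2m\beta\,(\partial_t+c\cdot\nabla)\beta+O(\beta^{3/2})$, which gives the sign. \EndProof

\section{The limit of the de Broglie-Bohm trajectories}

\begin{Definition}
- An $N$-ray region is \textbf{admissible} if $N\le2$, or if $N=3$ and

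- all its points are regular;

- almost every point with $a_1a_2a_3>0$ is non-resonant;

- either $\kappa\ge0$ throughout (\textbf{capture case}) or $\kappa\le0$ throughout (\textbf{release case}).
\end{Definition}
For $N\le2$ we set $\mathcal T=\emptyset$, $\mu=\kappa=0$ and $u=c=\bar v$, and we count this as a capture case.

The particle is \emph{trapped} at time $t$ if $(z,\phi^\hbar(z))\in\mathcal T$ at $z=(t,X^\hbar(t))$, and \emph{free} otherwise. We number these two states as follows.

- In the capture case, state 1 is free and state 2 is trapped. We put $(w_1,w_2,\varrho)=(u,c,\rho-\mu)$.

- In the release case, state 1 is trapped and state 2 is free. We put $(w_1,w_2,\varrho)=(c,u,\mu)$.

In both cases (\ref{defs}) gives
\begin{equation}\label{balance}
\partial_t\varrho+\dv(\varrho w_1)=-|\kappa| .
\end{equation}
Fix times $s<s'$. Let $U_t$ be the flow of $w_1$ from time $s$ to time $t$. Let $\Gamma_{x,\tau}$ be the curve on $[s,s']$ that starts at $x$, follows $w_1$ until time $\tau$, and follows $w_2$ afterwards.

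\begin{Theorem}\label{main}
Let $\Omega$ be admissible. Let $B$ be an open ball such that the graphs of all the curves $\Gamma_{x,\tau}$, for $x\in\overline B$ and $\tau\in[s,s']$, stay in $\Omega$. Conditionally on $X^\hbar(s)\in B$, the trajectory $X^\hbar$ converges in law in $C([s,s'];\R^d)$ to the random curve $\Gamma_{x,\tau}$. Here $x$ has a density proportional to $\rho(s,x)$ on $B$, and
\begin{equation}\label{law}
\mathbb P(\tau>t\mid x)=\frac{\varrho(t,U_tx)\,\det DU_t(x)}{\rho(s,x)},\qquad s\le t<s'.
\end{equation}
\end{Theorem}

By (\ref{balance}), this says that the limit is a Markov process with two velocities.

- At time $s$ the particle is trapped with probability $\mu/\rho$.

- A trapped particle moves at the velocity $c$, and a free particle at the velocity $u$.

- A free particle is captured at the rate $\kappa/(\rho-\mu)$ where $\kappa>0$. A trapped particle is released at the rate $-\kappa/\mu$ where $\kappa<0$.

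\noindent In a region without vortices, and in particular for two rays, the limit is the flow of $\bar v$. For one ray it is the classical flow, as in Ref.~\onlinecite{FKMS}.

The proof uses two lemmas. The first gives the velocity in each state. The second shows that the state changes in one direction only. The law of $\tau$ will then follow from equivariance, with no need to follow a trajectory across a separatrix.

\begin{Lemma}\label{average}
Let $\Omega$ be admissible, and let $w=c$ on $\mathcal T$ and $w=u$ elsewhere. For every $\chi\in C_c^\infty(\Omega)$,
\[
\E\,\sup_{t_1<t_2}\Bigl|\int_{t_1}^{t_2}\chi\,(\dot X^\hbar-w)\,dt\Bigr|\longrightarrow0,
\]
where $\chi$ and $w$ are evaluated along the trajectory.
\end{Lemma}
\Proof Let $g=\chi(J-Rw)$. This function is bounded and continuous almost everywhere. We first check that its time average along the fast flow vanishes for almost every $(z,\phi)$.

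In a trap, $J-Rc=K$ is the velocity of a closed orbit, so its average is zero. On the free set at a non-resonant point, we use Lemma \ref{ergodic} and (\ref{freemean}). There remain the points where at most two amplitudes, say $a_1$ and $a_2$, are nonzero. There $w=\bar v$, and $g$ depends only on $\phi_1-\phi_2$. This angle turns at the constant speed $\frac12(a_1^2-a_2^2)|p_1-p_2|^2$. If $a_1\ne a_2$, the time average of $g$ is its mean, which is zero. If $a_1=a_2$, or if $N=1$, then $g=0$.

Write $M_Tg=T^{-1}\int_0^Tg\circ\Phi_r\,dr$, and let $\|\cdot\|$ be the norm of $L^1(dz\,d\phi)$. Given $\epsilon>0$, the ergodic theorem provides $T$ with $\|M_Tg\|<\epsilon$. Choose a smooth $g_1$, with compact support, such that $\|g-g_1\|<\epsilon$. Put
\[
G=-\int_0^T(1-r/T)\,g_1\circ\Phi_r\,dr .
\]
Then $G$ is smooth with compact support, and $LG=g_1-M_Tg_1$. Hence $\|g-LG\|<3\epsilon$.

By (\ref{chain}),
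\[
\chi\,(\dot X^\hbar-w)-\hbar\frac{dG}{dt}=\frac{g-LG+O(\hbar)}{\rho^\hbar},
\]
where the remainder has a fixed compact support. The term $\hbar\,dG/dt$ integrates to $O(\hbar)$. When we take the expectation of the absolute value of the right side, equivariance cancels the denominator. The quantity in the lemma is therefore at most
\[
\int|g-LG|(z,\phi^\hbar(z))\,dz+O(\hbar).
\]
By Lemma \ref{equi}, this tends to $\|g-LG\|<3\epsilon$. \EndProof

\begin{Lemma}\label{oneway}
Let $\Omega$ be admissible, let $\mathcal C\subset\Omega$ be compact, and let $t_1<t_2$. Consider the event that the trajectory stays in $\mathcal C$ during $[t_1,t_2]$, is in state 2 at $t_1$, and is in state 1 at $t_2$. Its probability tends to zero.
\end{Lemma}
\Proof We may take $N=3$. We treat the capture case. In the release case the same argument is run backward from $t_2$.

Let $\mathcal T^*$ be $\mathcal T$ without the vortices. On $\mathcal T^*$, let $\mathcal A(z,\phi)$ be twice the integral of $R$ over the disc bounded by the orbit of $\phi$. This function is smooth, with $L\mathcal A=0$ and $\nabla_\phi\mathcal A\ne0$. In each trap it takes every value of $(0,\mu(z))$ on exactly one orbit, and this orbit persists when $z$ and the value vary. Since $\mu$ is continuous, the set
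\[
\mathcal T_\epsilon=\{(z,\phi)\in\mathcal T^*:\ z\in\mathcal C,\ \epsilon\le\mathcal A\le(1-\epsilon)\mu\}
\]
is compact. On it, $R$ is bounded below and $\rho^\hbar=R+O(\hbar)$.

\emph{Oscillating terms.} We use the classical averaging method for one fast phase~\cite{AKN}. Let $g$ be smooth on $\mathcal T^*$, with mean zero on every orbit, and let $P$ be the period. Then $G=P^{-1}\int_0^Pr\,g\circ\Phi_r\,dr$ is smooth and solves $LG=g$. By (\ref{chain}),
\begin{equation}\label{osc}
\int\frac gR\,dt=O(\hbar)
\end{equation}
as long as the trajectory stays in a fixed set $\mathcal T_\epsilon$. Take $g=K$ and recall that $\dot X^\hbar=c+K/R+O(\hbar)$. By Gronwall's lemma, the trajectory stays within $O(\hbar)$ of the integral curve $\xi$ of $c$ that starts at $X^\hbar(t_1)$.

\emph{The adiabatic invariant.} Fix a value $\alpha$. Let $\Delta(z)$ be the disc $\{\mathcal A<\alpha\}$ of one trap, vortex included. On its boundary let $d\nu=\delta(\mathcal A-\alpha)\,d\phi$. This measure is proportional to the time along the orbit. We have
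\[
\int_\Delta\mathcal J\,d\phi=\frac\alpha2\,(1,c),\qquad \oint R\,d\nu=\frac12 .
\]
Take the divergence in $z$ of the first identity and use (\ref{cont}):
\[
\frac\alpha2\dv c=\int_\Delta\dv_z\mathcal J\,d\phi-\oint\mathcal J\cdot\nabla_z\mathcal A\,d\nu
=-\oint\bigl(b'\cdot\nabla_\phi\mathcal A+\mathcal J\cdot\nabla_z\mathcal A\bigr)\,d\nu .
\]
Hence the function
\[
g=\mathcal A^{-1}\bigl(\mathcal J\cdot\nabla_z\mathcal A+b'\cdot\nabla_\phi\mathcal A\bigr)+R\,\dv c
\]
has mean zero on every orbit. By (\ref{chain}), $\frac{d}{dt}\log\mathcal A=-\dv c+g/R+O(\hbar)$. With (\ref{osc}) this gives
\begin{equation}\label{adiab}
\mathcal A(t)=\mathcal A(t_1)\exp\Bigl(-\int_{t_1}^t\dv c\,(r,\xi(r))\,dr\Bigr)+O(\hbar).
\end{equation}

\emph{No escape.} Since $\kappa\ge0$, the quantity $\mu\exp(\int\dv c\,dr)$ does not decrease along $\xi$. By (\ref{adiab}), the ratio $\mathcal A/\mu$ therefore never exceeds its initial value by more than $O(\hbar)$. Also $\mathcal A(t)\ge e^{-C}\mathcal A(t_1)-O(\hbar)$, for a constant $C\ge0$ that does not depend on $\epsilon$.

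Put $\epsilon'=\frac12e^{-C}\epsilon$ and apply these two bounds in $\mathcal T_{\epsilon'}$. For small $\hbar$, a trajectory that starts in $\mathcal T_\epsilon$ and stays in $\mathcal C$ cannot leave $\mathcal T_{\epsilon'}$ before $t_2$. So it is trapped at $t_2$.

Finally, for $z\in\mathcal C$, the part of the traps outside $\mathcal T_\epsilon$ has $R$-mass at most $\epsilon+\epsilon\mu$. By Lemma \ref{equi}, the probability of being there at time $t_1$ has an upper limit $O(\epsilon)$. We let $\epsilon\to0$. \EndProof

\noindent\emph{Proof of Theorem \ref{main}.} Let $\mathcal C\subset\Omega$ be a compact neighborhood of the graphs of the curves $\Gamma_{x,\tau}$. We use Lemma \ref{average} with $\chi=1$ on $\mathcal C$. The fields $w_1$ and $w_2$ are Lipschitz on $\mathcal C$.

For $t\in[s,s']$, let $e_t$ be the measure of the set of times $r\in[s,t]$ such that the particle is in state 2 at $r$, is in state 1 at $t$, and stays in $\mathcal C$ during $[r,t]$. By Lemma \ref{oneway} and dominated convergence,
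\begin{equation}\label{et}
\E\,e_t\to0\quad\text{for every }t,\qquad \E\int_s^{s'}e_t\,dt\to0 .
\end{equation}

\emph{The shape of the trajectory.} Suppose that $X^\hbar(s)\in B$. Let $T$ be the first exit time from $\mathcal C$, or $s'$ if there is no exit before $s'$. Define $\tau^\hbar$ so that $\tau^\hbar-s$ is the time spent in state 1 during $[s,T]$. The time $e$ spent in state 2 during $[s,\tau^\hbar]$ then equals the time spent in state 1 during $[\tau^\hbar,T]$. Counting pairs of such times gives $e^2\le\int e_t\,dt$. Hence $e\to0$ in probability.

By Lemma \ref{average}, on $[s,T]$ the trajectory satisfies the integral equation of $\Gamma_{X^\hbar(s),\tau^\hbar}$, up to an error that tends uniformly to zero in probability. By Gronwall's lemma, the distance between the two curves on $[s,T]$ tends to zero in probability. The graphs of the curves $\Gamma_{x,\tau}$ stay at a positive distance from the complement of $\mathcal C$. So $T=s'$ outside an event of vanishing probability, and
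\begin{equation}\label{shape}
\sup_{[s,s']}\bigl|X^\hbar-\Gamma_{X^\hbar(s),\tau^\hbar}\bigr|\to0\quad\text{in probability}.
\end{equation}

\emph{The particles in state 1.} Fix $t$, and let $I_t$ be the indicator of state 1 at time $t$. Suppose that $I_t=1$ and $X^\hbar(s)\in B$. By (\ref{shape}) and (\ref{et}), the time spent in state 2 during $[s,t]$ tends to zero in probability. Lemma \ref{average} and Gronwall's lemma then give $X^\hbar(t)-U_tX^\hbar(s)\to0$ in probability on this event.

Suppose instead that $I_t=1$ and $X^\hbar(t)\in U_t(B)$. We follow the trajectory backward from $t$ until it reaches time $s$ or leaves $\mathcal C$. By (\ref{et}), Lemma \ref{average} and Gronwall's lemma, it stays close to the integral curve of $w_1$ through $X^\hbar(t)$. It therefore reaches time $s$, and $X^\hbar(s)-U_t^{-1}X^\hbar(t)\to0$ in probability on this event.

Let $f\in C_c(B)$. These two facts, equivariance and Lemma \ref{equi} give
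\begin{align}
\lim\E\bigl[f(X^\hbar(s))I_t\bigr]
&=\lim\E\bigl[f(U_t^{-1}X^\hbar(t))I_t\bigr]\nonumber\\
&=\int f(x)\,\varrho(t,U_tx)\det DU_t(x)\,dx .\label{state1}
\end{align}

\emph{The law of the jump.} When $T=s'$, we have $\int_s^{s'}|I_t-1_{\tau^\hbar>t}|\,dt=2e$. Multiply (\ref{state1}) by a continuous function $\zeta(t)$ and integrate in $t$:
\[
\E\Bigl[f(X^\hbar(s))\int_s^{\tau^\hbar}\zeta\,dt\Bigr]\to
\int_s^{s'}\zeta(t)\int f(x)\,\varrho(t,U_tx)\det DU_t(x)\,dx\,dt .
\]
Moreover the law of $X^\hbar(s)$ on $B$ tends to $\rho(s,x)dx$, by Lemma \ref{equi}. These limits determine every limit law of $(X^\hbar(s),\tau^\hbar)$, and it is the law given by (\ref{law}). Since $\Gamma_{x,\tau}$ is continuous in $(x,\tau)$, the theorem follows from (\ref{shape}). \EndProof

That capture by a growing separatrix loop must be described by probabilities is a classical idea of averaging theory~\cite{AKN,Neishtadt,BF}. There the fast orbits are closed on both sides of the separatrix. Dolgopyat and Koralov~\cite{DK} obtained a Markov limit for flows with traps and an ergodic component, in the presence of noise. In Theorem \ref{main} the free motion is ergodic and there is no noise.

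The limit process has the phase-space density $(\rho-\mu)\,\delta(p-u)+\mu\,\delta(p-c)$. It differs from the classical density $\sum_j a_j^2\,\delta(p-p_j)$, although both have the same density $\rho$ and the same current $\rho\bar v$.

\section{The cusp and the three beams}

We first show that admissibility is automatic, locally and almost everywhere, inside an analytic cusp.

\begin{Theorem}\label{cusp}
Let $\Omega$ be a connected open set, off the caustic, that is reached by exactly three rays. Assume that the $a_j>0$ and the $S_j$ are analytic, and that the $p_j$ are not everywhere collinear. Assume that the boundary of $\Omega$ contains a fold point where rays 1 and 2 merge, and a fold point where rays 2 and 3 merge. At each of these points, the remaining ray is supposed distinct and non-singular, and $a_0>0$ at the feet of the rays.

Then almost every point of $\Omega$ has an admissible neighborhood. Moreover $\mu>0$ at all non-collinear points close enough to the two fold points.
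\end{Theorem}
\Proof The Gram determinant of $p_1-p_3$ and $p_2-p_3$ is analytic and not identically zero. So the collinear points form a closed null set.

Let $\epsilon$ be the distance to the first fold. The normal form of a fold gives $p_1-p_2=O(\epsilon^{1/2})$. It also shows that $a_1$ and $a_2$ both equal $C\epsilon^{-1/4}(1+O(\epsilon^{1/2}))$, with the same factor $C>0$. Hence
\[
a_1\to\infty,\qquad a_1-a_2\to0,\qquad a_2|p_1-p_2|\to0,
\]
while $a_3$ has a positive limit. Thus $\beta>0$ near this fold point, and likewise near the other. This proves the last assertion. It also shows that none of the functions $a_1\pm a_2\pm a_3$ vanishes identically, so $\{\beta=0\}$ is null.

By (\ref{omega}), the vector $(\omega_1,\omega_2)/\rho$ tends to a nonzero multiple of $(1,1)$ at the first fold point, and of $(1,0)$ at the second. No nontrivial linear combination of the analytic functions $\omega_1$, $\omega_2$ therefore vanishes identically. So almost every point is non-resonant, and in particular has $\overline K\ne0$.

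The radius $r=|q_j|$ is at least $\frac12|p_1-p_3|$. At the first fold point we therefore have
\[
|a_1q_1-a_2q_2|/r\to0,\qquad |a_1q_1+a_2q_2|/r\to\infty,\qquad |a_3q_3|/r=a_3 .
\]
Hence none of the vectors $a_1q_1\pm a_2q_2\pm a_3q_3$ vanishes identically. Multiplied by the Gram determinant, they are analytic on $\Omega$, so they are nonzero almost everywhere.

By Lemma \ref{regular}(i), almost every point has a neighborhood of regular points on which $\kappa$ is analytic. There $\kappa$ is either identically zero or nonzero almost everywhere. \EndProof

For example, take $d=2$, $V=0$ and $S_0(y)=y_1^2y_2$. The rays through $(t,x)$ start at the points $y$ that satisfy
\[
x_1=(1+2tx_2)\,y_1-2t^2y_1^3,\qquad y_2=x_2-ty_1^2 .
\]
There is a cusp at $x=(0,-1/(2t))$. The three feet lie on a parabola, so the momenta $(x-y)/t$ are never collinear. Theorem \ref{cusp} applies inside this cusp, near its tip, if $a_0$ is positive and analytic around the foot of the tip.

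We now show that the randomness of the limit does not come from ignorance of the initial position.

\begin{Theorem}\label{beams}
For $d=2$ and $V=0$, there are initial data of the form (\ref{schro}), a ball $B$ on which $\rho_0>0$, and a time $T$ with the following properties.

(i) Every classical particle moves at a constant velocity whose first component is at least $3$.

(ii) For $y\in B$, the de Broglie-Bohm trajectories converge in law on $[0,T]$. Given any initial position $y\in B$, the limiting particle has a positive probability of stopping at a random time and then staying at rest until $T$.

(iii) No subsequence of the maps $y\mapsto X^\hbar(T,y)$ converges in measure on $B$.
\end{Theorem}
\Proof Take
\[
p_1=(5,0),\qquad p_2=(3,4),\qquad p_3=(4,3).
\]
These vectors all have length $5$, so $c=0$. Let $f_2(x)=\exp(-|x|^2/(1-|x|^2))$ for $|x|<1$, and $f_2=0$ elsewhere. Let $e_1=(1,0)$ and $f_1(x)=f_2(x+e_1/2)/f_2(e_1/2)$. Then $f_1(0)=f_2(0)=1$ and $f_2\le1$. Also $f_1<1$ for $x_1>0$, $\nabla f_2(0)=0$, and $\nabla f_1(0)=-\lambda e_1$ with $\lambda>0$.

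Let $f_3\ge0$ be smooth, compactly supported, and equal to $2$ on a large ball. For a large time $t_*$, we take
\[
\Psi^\hbar(0,x)=\sum_jf_j(x+t_*p_j)\,e^{ip_j\cdot x/\hbar}.
\]
We omit the normalizing constant, which affects neither the trajectories nor (\ref{law}). When $t_*$ is large the three supports are disjoint. The datum then has the form (\ref{schro}), with $S_0=p_j\cdot x$ near the $j$-th support, and (i) holds. By Galilean invariance, (\ref{wkb}) holds everywhere, with $a_j=f_j(x-(t-t_*)p_j)$.

\emph{Before the vortices appear.} Replace $a_3$ by $2$ for the moment. Let $\xi$ be the integral curve of $\bar v$ through $z_*=(t_*,0)$. For $j=1,2$,
\[
p_j\cdot(\bar v-p_j)=-\frac1{2\rho}\sum_ka_k^2|p_k-p_j|^2\le-\lambda_0
\]
for a constant $\lambda_0>0$. Hence $p_j\cdot(\xi(t)-(t-t_*)p_j)\ge\lambda_0(t_*-t)$ for $t<t_*$.

Along $\xi$ we therefore have $a_1<1$ and $\beta<0$ for $t<t_*$. We also have $a_1=a_2=0$ and $\dot\xi=p_3$ once $t_*-t$ exceeds a fixed constant. So $\xi(t)-(t-t_*)p_3$ stays, for $t\le t_*$, in a bounded set that does not depend on $t_*$. We choose $f_3=2$ on a neighborhood of this set, and then we choose $t_*$.

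\emph{The birth of the vortices.} At $z_*$ the amplitudes are $(1,1,2)$. A direct computation gives
\[
\gamma=(0,2),\qquad Q=\eta_1^2-12\eta_1\eta_2-\eta_2^2,\qquad \bar v=(4,8/3),
\]
\[
\partial_t\beta=5\lambda>0,\qquad(\partial_t+\bar v\cdot\nabla)\beta=\lambda>0 .
\]
So Lemma \ref{regular}(ii) applies at $z_*$, and the curve $\xi$ crosses transversally into the set where $\kappa>0$.

\emph{Non-resonance.} Where $a_3=2$, a resonance reads
\[
(\ell\cdot p_1)a_1^2+(\ell\cdot p_2)a_2^2+4\,\ell\cdot p_3=0
\]
for one of countably many vectors $\ell\ne0$. Suppose that this holds on a set of positive measure where $a_1a_2>0$. The derivatives of the left side then vanish almost everywhere on that set. Applying $\partial_t+p_2\cdot\nabla$ gives $(\ell\cdot p_1)\,(p_2-p_1)\cdot\nabla a_1^2=0$. The second factor is nonzero almost everywhere on $\{a_1>0\}$, so $\ell\cdot p_1=0$. In the same way $\ell\cdot p_2=0$. This contradicts $\ell\neq0$.

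\emph{Conclusion.} Let $\Omega$ be the union of the interior of $\{a_3=2,\ \beta<0\}$ and of a small neighborhood of $z_*$. This region is admissible, with $\kappa\ge0$. We apply Theorem \ref{main} with $s=0$, with $s'=T$ slightly larger than $t_*$, and with a small ball $B$ around $\xi(0)$.

For every $y\in B$, the curve $U_ty$ spends a positive time in $\{\kappa>0\}$ before $T$. By (\ref{law}) and (\ref{balance}), the function $\mathbb P(\tau>t\mid y)$ is continuous, equals $1$ at $t=0$, and is not constant. After $\tau$ the particle moves at the velocity $c=0$. This proves (ii).

The final position is $U_\tau y$. Since the first component of $u$ is positive near $z_*$, different stopping times give different positions. So the law of the final position, given $y$, is not a Dirac mass. If a subsequence of $X^\hbar(T,\cdot)$ converged in measure on $B$, the limit law of $(y,X^\hbar(T,y))$ would be carried by a graph. This proves (iii). \EndProof

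In the language of Ref.~\onlinecite{FKMS}, the Young measure of the position $X^\hbar(T,\cdot)$ is not a Dirac mass. For each $\hbar$ the initial position determines the trajectory. In the limit, this dependence oscillates so quickly that only the capture rate remains.

\section{Conclusion}

In the statistical semi-classical case, the limit $\hbar\to0$ depends on the number of rays and on their amplitudes.

- With one ray, the action and the trajectories become classical, as was known.

- With two rays, or with three non-resonant rays of which one dominates, the trajectories follow the mean velocity. The action converges to that of the dominant ray, when there is one.

- With three non-resonant rays whose amplitudes form a triangle, the trajectories converge to a process with the two velocities $c$ and $u$ and with an explicit jump rate. This happens inside a generic analytic cusp in dimension at least two. The limiting velocity can lie outside the convex hull of the classical velocities, and the initial position need not determine the limiting trajectory.

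The result is local. We have not determined the law across the caustic itself or across a change of sign of $\kappa$, and we have not treated four or more rays. In the last case the fast flow lives on a torus of dimension at least three, where the planar arguments of section IV no longer apply.

\end{document}
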